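\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title[On horospherical orbits at square times]{On density of horospherical orbits at square times in quotients of $SL_2(\R)\times SL_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that for every irreducible lattice $\Gamma\subset SL_2(\R)\times SL_2(\R)$, every non-compact horospherical orbit stays dense when it is sampled at the times $(n^2,m^2)$. If $\Gamma$ is co-compact, every orbit is dense at the times $(n^c,m^c)$ for $1<c\le 2.09$, and it equidistributes along suitable boxes. This answers two questions of Andritsch, who obtained density for $c<2$ in non-compact quotients. The proof plays an upper bound for the number of badly sampled horocycle segments against an arithmetic separation estimate.
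\end{abstract}
\maketitle

\section{Introduction}

Let $G:=G_1\times G_2$ with $G_1=G_2=SL_2(\R)$, and let $\Gamma\subset G$ be an \textit{irreducible} lattice, meaning that it projects densely to both factors. The quotient $X:=\Gamma\backslash G$ carries an invariant probability measure $\mu_X$. We use the matrices
\[
h(t):=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
h^-(t):=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
a(t):=\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix},
\]
and a subscript $i$ places them in the factor $G_i$. The \textit{horospherical subgroup} $U=U_1\times U_2$ consists of the elements $u(t_1,t_2):=h_1(t_1)h_2(t_2)$. Each $U$-orbit is compact or dense, and compact orbits exist only if $X$ is not compact. One would like to know how sparse a set of times can be without losing density or equidistribution. The difficulty lies in treating \textit{every} initial point.

For the horocycle flow on a quotient of a single $SL_2(\R)$, a conjecture of Shah predicts equidistribution of non-periodic orbits at the times $n^c$ for all $c\ge1$. On compact quotients, Venkatesh proved it for $c$ close to $1$ \cite{venkatesh}, and Flaminio, Forni and Tanis for $c<\frac{14}{13}$ \cite{fft}. On non-compact quotients, Kanigowski and Radziwi{\l}{\l} obtained density for all $1<c<2$ \cite{kr}. Their argument uses stretches of time, near $T$ and of length about $T^{1/2}$, during which the orbit follows a closed horocycle. Andritsch carried this over to $X$. He showed that if $X$ is not compact, dense $U$-orbits are dense at the times $(n^c,m^c)$ for $1\le c<2$ \cite{andritsch}.

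This method needs closed orbits, and it stops at $c=2$ because such a stretch need not contain a square. Accordingly, co-compact lattices and square times are both listed as open questions in \cite{andritsch}. We settle these two questions.

\begin{theorem}\label{thm:dense}
Let $\Gamma\subset G$ be an irreducible lattice and let $x\in X$ be such that $xU$ is not compact. Then $\{xu(n^2,m^2): n,m\in\N\}$ is dense in $X$.
\end{theorem}

We deduce this from an equidistribution statement.

\begin{theorem}\label{thm:equi}
Let $\Gamma\subset G$ be an irreducible lattice, $x\in X$ and $f\in C_c(X)$. The convergence
\[
\frac{1}{N^{1+\theta}}\sum_{n\le N}\ \sum_{m\le N^\theta}f\big(xu(n^c,m^c)\big)\longrightarrow\int f\,d\mu_X\qquad(N\to\infty)
\]
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is compact, $c>1$ and $\max(0,3c-4)<\theta<\frac{8c}{4c-1}$.
\item[(b)] $X$ is not compact, $c=2$ and $2<\theta<\theta_0$ for an absolute constant $\theta_0>2$, and $N$ runs through real numbers for which $xa_1(N^2)a_2(N^{2\theta})$ stays in a compact set.
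\end{enumerate}
In particular, if $X$ is compact and $1<c\le2.09$, then $\{xu(n^c,m^c):n,m\in\N\}$ is dense for every $x$.
\end{theorem}

For squares, (a) allows $2<\theta<\frac{16}{7}$. Equidistribution is also asked for in \cite{andritsch}, and here our answer is only partial: the balanced choice $\theta=1$ is covered just for compact $X$ and $c<\frac53$.

We fix some notation before describing the proof. The metric $d_X$ is induced by a left-invariant Riemannian metric on $G$, and $x_0\in X$ is a base point. Vectors carry the Euclidean norm and matrices the operator norm. We set
\[
\cB(\delta_1,\delta_2):=\{(g_1,g_2)\in G:\|g_1-1\|\le\delta_1,\ \|g_2-1\|\le\delta_2\},
\]
which is a symmetric set. Two points $y,y'\in X$ are called \textit{$H$-close} if
\[
y'a_1(H)\in ya_1(H)\cB(H^{-1},1).
\]
Roughly, this says that $yh_1(t)$ and $y'h_1(t)$ travel together for $t\le H$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ may depend on all fixed data, but never on $N$, which is always taken to be large.

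We regard the sum in Theorem \ref{thm:equi} as a family of $U_1$-orbits, started at the points $y_m=xh_2(m^c)$ and sampled at the times $n^c$. For $c=2$ we cannot say anything about a single member of this family. Instead, we show that few essentially different orbits are badly sampled. For $f\in C_c^\infty(X)$, let
\[
E_N(y):=\bigg|\frac1N\sum_{N\le n<2N}f(yh_1(n^c))-\frac1N\int_N^{2N}f(yh_1(t^c))\,dt\bigg|.
\]
In the next two statements, $\Gamma$ is replaced by the finite index subgroup chosen in Section \ref{sec:arith}.

\begin{prop}\label{prop:few}
Let $1<c<3$, $f\in C_c^\infty(X)$ and $\kappa,\eta,A_0>0$, and let $N$ be sufficiently large. Let $Y\subset X$ be a finite set in which no two points are $N^c$-close. If $d_X(y,x_0)\le A_0\log N$ and $E_N(y)\ge\kappa$ for all $y\in Y$, then $|Y|\le N^{3c-4+\eta}$.
\end{prop}

The second ingredient says that the $y_m$ really are different. The function $\ell$ in it is defined in Section \ref{sec:arith} and is small in the cusps.

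\begin{prop}\label{prop:sep}
Let $X$, $c$ and $\theta$ be as in (a) or (b) of Theorem \ref{thm:equi}. Let $H=N^c$, $M\asymp N^\theta$ and $y_m=xh_2(m^c)$, and assume that $xa_1(H)a_2(M^c)$ stays in a compact set. Then all but $o(M)$ of the indices $m\le M$ satisfy:
\begin{enumerate}
\item[(i)] $y_m$ is $H$-close to $y_{m'}$ for at most one other index $m'\le M$;
\item[(ii)] $\ell(y_ma_1(H))\ge H^{-1/2}\log H$.
\end{enumerate}
\end{prop}

A Liouville-type inequality gives (i) for $\theta<2$, which is enough for almost squares. For squares we need $\theta>2$, and we gain the missing amount by counting close triples instead of close pairs.

Proposition \ref{prop:few} rests on the fact, exploited by Ratner \cite{ratner}, that nearby horocycles drift apart polynomially in the direction of the flow. We combine it with a selection of scales similar to coarse differentiation \cite{efw}. For non-compact $X$ we distinguish between a well distributed case and a case where a closed unipotent orbit is being sampled. This is a qualitative form of a case distinction made by Sarnak and Ubis \cite{su} and by Streck \cite{streck}.

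\section{On the arithmetic of $\Gamma$ and the cusps of $X$}\label{sec:arith}

By the arithmeticity theorem \cite[Chapter IX]{margulis}, there are a totally real field $\K$ with ring of integers $\cO$, a quaternion algebra over $\K$ which splits at exactly two real places, and an $\cO$-order $\mathcal R$ in it, such that $\Gamma$ is commensurable with the group of $\gamma\in\mathcal R$ of reduced norm $\nr(\gamma)=1$. This group is embedded in $G$ by $\gamma\mapsto(\gamma^{(1)},\gamma^{(2)})$, where the superscripts refer to the split places. Both theorems descend from finite covers of $X$, so we assume from now on that $\Gamma\subset\mathcal R$.

If $X$ is compact, the algebra is a division algebra. Otherwise $\K$ is quadratic, and after a conjugation we may assume $\Gamma\subset SL_2(\cO)$ and $\mathcal R=M_2(\cO)$.

\begin{observation}\label{obs:count}
A fixed $\cO$-lattice of rank $k$ has $O((\prod_iR_i)^k)$ non-zero elements whose size at the $i$-th real place is at most $R_i$ for every $i$.
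\end{observation}

Indeed, multiplication by a unit makes all the $R_i$ comparable.

If $X$ is compact, we put $\ell\equiv1$. Otherwise, for a row vector $w\in\cO^2\setminus\{0\}$ and $g=(g_1,g_2)\in G$, we put
\[
|wg|:=\|w^{(1)}g_1\|\,\|w^{(2)}g_2\|,\qquad\ell(\Gamma g):=\min_w|wg|.
\]
Taking the norm of a determinant shows that
\begin{equation}\label{eq:unique}
|wg|\,|w'g|\ge1\quad\text{if $w,w'$ are linearly independent over $\K$.}
\end{equation}
So at most one line in $\K^2$ contains vectors with $|wg|<1$. In particular, if $g(t)$ is a continuous path with $\ell(\Gamma g(t))\to0$, then $|wg(t)|\to0$ for a single $w$ (compare \cite{dani}).

By reduction theory \cite{borel}, every point of a non-compact $X$ has a representative
\[
g_*\,u(t_1,t_2)\,a_1(r_1)a_2(r_2)\,k,\qquad t_1,t_2\ll1,\quad r_1\asymp r_2\gg1,\quad k\in SO(2)^2,
\]
with $g_*$ in a finite subset of $SL_2(\K)$. At such a point $\ell\asymp r_1^{-1}$. Hence $\{\ell\ge\delta\}$ is compact, and its points have representatives of norm $O(\delta^{-1/2})$. Points at distance $O(\log N)$ from $x_0$ have $r_i\le N^{O(1)}$. Subdividing the ranges of $t_i$, $\log r_i$ and $k$ gives the following, which is clear for compact $X$.

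\begin{observation}\label{obs:cover}
For $\delta_1,\delta_2\le1$, the points at distance $O(\log N)$ from $x_0$ can be covered by $O(\delta_1^{-3}\delta_2^{-3}\log N)$ sets of the form $Z\cB(\delta_1,\delta_2)$ with $Z\in X$.
\end{observation}

We also need a simple case of quantitative non-divergence (compare \cite{km98}).

\begin{lemma}\label{lem:nondiv}
Let $X$ be non-compact and let $g(t)=gh_i(t)g'$ with $g,g'\in G$. If $I$ is a compact interval with $\max_{t\in I}|wg(t)|\ge1$ for every $w$, then the set $\{t\in I:\ell(\Gamma g(t))<\delta\}$ has measure $O(\delta|I|)$.
\end{lemma}

\begin{proof}
On each line of $\K^2$ choose $w$ with $|wg|$ minimal. The function $|wg(t)|$ is the Euclidean norm of an affine function of $t$. The intervals $I_w\subset I$ on which it is less than $1$ are disjoint by \eqref{eq:unique}. If $I_w$ is not empty, the function equals $1$ at one of its endpoints, so it is less than $\delta$ on a set of measure $O(\delta|I_w|)$.
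\end{proof}

\begin{lemma}\label{lem:segment}
Let $f\in C_c(X)$ and $\lambda>0$. As $H\to\infty$,
\[
\frac1{\lambda H}\int_0^{\lambda H}f(yh_1(t))\,dt\longrightarrow\int f\,d\mu_X
\]
uniformly over all $y$ with $\ell(ya_1(H))\ge H^{-1/2}\log H$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is irreducible, the flow $a_1$ is mixing, and $U_1$ is its horospherical subgroup. Therefore, as $H_0\to\infty$,
\[
\tilde f(z):=\int_0^1f(zh_1(r)a_1(1/H_0))\,dr\longrightarrow\int f\,d\mu_X
\]
uniformly on compact sets \cite[Section 2.2]{km96}. Up to $O(H_0/H)$, the average in the lemma equals the average of $\tilde f(yh_1(t)a_1(H_0))$. This finishes the proof for compact $X$. Otherwise write $y=\Gamma g$. For every $w$,
\[
\max_{0\le t\le\lambda H}|wgh_1(t)a_1(H_0)|\gg(H/H_0)^{1/2}|wga_1(H)|\ge H_0^{-1/2}\log H.
\]
For large $H$, Lemma \ref{lem:nondiv} thus places $yh_1(t)a_1(H_0)$ in $\{\ell\ge\delta\}$ outside a proportion $O(\delta)$ of times. Now let $H\to\infty$, then $H_0\to\infty$, then $\delta\to0$.
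\end{proof}

Finally, for $g=\mat ABCD\in SL_2(\R)$ we write $g\cdot t=\frac{At+B}{Ct+D}$ and record that
\begin{equation}\label{eq:mobius}
gh(t)=h(g\cdot t)\,a\big((Ct+D)^{-2}\big)\,h^-\Big(\frac{C}{Ct+D}\Big)\qquad\text{if }Ct+D>0.
\end{equation}

\section{Proof of Theorems \ref{thm:dense} and \ref{thm:equi}}

We first derive the theorems from the two propositions, which are proved in the remaining sections.

\begin{proof}[Proof of Theorem \ref{thm:equi} assuming Propositions \ref{prop:few} and \ref{prop:sep}]
We may take $f$ smooth. After splitting the range of $n$ dyadically, it suffices to treat the average over $N\le n<2N$ and $m\le M$ with $M\asymp N^\theta$. Our hypotheses force $c<3$, and we can choose $\eta>0$ with $3c-4+\eta<\theta$.

Discard the $o(M)$ indices which violate (i) or (ii) of Proposition \ref{prop:sep}, and fix $\kappa>0$. By (i), one can select at least half of the remaining indices with $E_N(y_m)\ge\kappa$ so that no two of the selected points are $H$-close. By Proposition \ref{prop:few}, there are therefore at most $2N^{3c-4+\eta}=o(M)$ such indices. By (ii), Lemma \ref{lem:segment} and a change of variables,
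\[
\frac1N\int_N^{2N}f(y_mh_1(t^c))\,dt\longrightarrow\int f\,d\mu_X
\]
uniformly over the remaining $m$. As $\kappa$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For compact $X$, apply Theorem \ref{thm:equi}(a). Otherwise fix $\theta\in(2,\theta_0)$ and write $x=\Gamma g$. Theorem \ref{thm:equi}(b) applies unless $\ell(xa_1(N^2)a_2(N^{2\theta}))\to0$. In that case there is one vector $w$ with $|wga_1(N^2)a_2(N^{2\theta})|\to0$. This quantity is $\gg N^{\theta-1}|p|$, where $p$ is the first coordinate of $w^{(2)}g_2$. So $p=0$.

The stabiliser of $(w^{(1)}g_1,w^{(2)}g_2)$ in $G$ is then $V_1\times U_2$ for a unipotent one-parameter group $V_1\subset G_1$. It meets $g^{-1}\Gamma g$ in a lattice, so its orbit through $x$ is a compact torus. As $xU$ is not compact, $V_1\ne U_1$. No non-trivial element of the lattice has a trivial component, so $h_2(1)$ has infinite order on the torus. By Weyl's theorem, the closure of $\{xh_2(m^2)\}$ contains a non-trivial subtorus. Hence it contains a closed curve
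\[
y(r)=x\,(v(r),h(\nu r)),\qquad v(r)=1+r\mat ABC{-A}\in V_1,\quad C\ne0,\quad\nu\in\R.
\]
It remains to show that the points $y(r)h_1(n^2)$, with $r\in\R$ and $n\in\N$, are dense.

For each non-zero $w'\in\cO^2$, the first coordinate of $w'^{(1)}g_1v(r)$ vanishes for at most one $r$, because $C\ne0$. Choose $r_0$ at which none of them vanishes. Then $\ell(y(r_0)a_1(H))$ does not tend to $0$. By Lemma \ref{lem:segment}, $y(r_0)h_1(t)$ visits every non-empty open set at arbitrarily large times $t$.

Given a large $t$, choose $n$ with $n^2=t+O(t^{1/2})$. The equation $v(r)\cdot n^2=t$ is linear in $r$, and its solution satisfies $r\ll t^{-3/2}$. By \eqref{eq:mobius}, the point $y(r_0+r)h_1(n^2)$ lies within $O(t^{-1/2})$ of $y(r_0)h_1(t)$.
\end{proof}

\section{Proof of Proposition \ref{prop:few}}

In this section $h$, $h^-$ and $a$ act in the first factor. We may assume $\eta\le1$, and we put $s:=N^{c-1}$ and $\eps:=\eta/60$. Suppose for a contradiction that $|Y|>N^{3c-4+\eta}$, that is, $N|Y|>s^3N^\eta$.

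The plan is as follows. Up to small errors, there are only about $s^3$ ways for the sequence $yh((n+k)^c)$, $k=0,1,\dots$, to begin. So many pairs $(y,n)$ give sequences that begin in the same way and later slide along each other. But two sequences with a steady bias cannot slide along each other.

We start by localising in frequency. Let $\varphi$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi(r):=\varphi(r)-\frac12\varphi(r/2)$ and
\[
f^T(z):=\int f(zh(Tr))\varphi(r)\,dr,\qquad F_T(z):=\int f(zh(r)a(1/T))\psi(r)\,dr,
\]
so that $f^T(z)-f^{2T}(z)=F_T(za(T))$. Let $T_0$ be a small fixed power of $2$, and let $T_1$ be the power of $2$ in $[s/T_0,2s/T_0)$.

We have $f=f^{T_0}+O(T_0)$. On $[N,2N]$ the function $t\mapsto f^{T_1}(yh(t^c))$ has derivative $O(T_0)$, and its mean differs from that of $f(yh(t^c))$ by $O(T_1/N^c)$. The constants here do not depend on $T_0$. If $T_0$ is small in terms of $\kappa$, it follows that
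\[
\sum_{T}\bigg|\frac1N\sum_{N\le n<2N}F_T(yh(n^c)a(T))\bigg|\ge\frac\kappa2\qquad\text{for all }y\in Y,
\]
where $T$ runs over the $O(\log N)$ powers of $2$ in $[T_0,T_1)$. We reach a contradiction once we find $\delta>0$ such that, uniformly in these $T$,
\begin{equation}\label{eq:goal}
\frac1{|Y|}\sum_{y\in Y}\bigg|\frac1N\sum_{N\le n<2N}F_T(yh(n^c)a(T))\bigg|\ll N^{-\delta}.
\end{equation}

Fix $T$ and put $F:=F_T$ and $\sigma:=s/T$. Note that $T\gg1$ and $\sigma\gg1$. After rescaling $f$ we have $|F|\le1$. Moreover, $F$ is Lipschitz uniformly in $T$. This is clear for derivatives along $G_2$. A derivative along $G_1$, moved past $h(r)$, becomes a combination of derivatives along $h$, $a$ and $h^-$ with coefficients polynomial in $r$. The first is removed by integrating by parts in $r$. Moving the other two past $a(1/T)$ multiplies them by $1$ and $1/T$.

Fix an integer $L\ge\max(48,4^{1/\eps})$ and let $J$ be maximal with $L^J\le N^{1-\eps}$. A \textit{block of level $j$} is a set
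\[
\{y\}\times\{iL^j,\dots,(i+1)L^j-1\}\qquad(y\in Y,\ i\in\Z).
\]
Let $\Omega$ be the union of the blocks of level $J$ contained in $Y\times[N,2N)$. This omits a proportion $O(N^{-\eps})$ of the pairs $(y,n)$, and $|\Omega|\gg s^3N^\eta$. For $\omega=(y,n)$ we write $\omega+k:=(y,n+k)$ and $z_\omega:=yh(n^c)a(T)$. For a polynomial $p(k)=p_1k+p_2k^2+p_3k^3$ we write $|p|_K:=\max_i|p_i|K^i$.

\begin{claim}\label{claim:cells}
One can partition $\Omega$ into $O(\sigma^3N^{11\eps})$ cells and attach to each $\omega$ a polynomial $p_\omega$ of this form, with $|p_\omega|_1\le\frac12$, such that the following hold.
\begin{enumerate}
\item[(a)] Let $\omega,\omega'$ lie in one cell and let $p=p_{\omega'}-p_\omega$. If $1\le K\le L^J$ and $|p|_K\le L^3$, then
\[
d_X\big(z_{\omega'+k},\,z_{\omega+k}h(p(k))\big)\ll N^{-\eps}\qquad\text{for }0\le k<K.
\]
\item[(b)] A subset of a cell in which all pairs satisfy $|p_{\omega'}-p_\omega|_{L^{J-1}}\le1$ has $O(T^3N^{9\eps})$ elements.
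\end{enumerate}
\end{claim}

The proof is a computation, which we postpone to the end of the section.

Let $\mathcal H$ be the space of bounded continuous functions on $\R$ with Fourier transform supported in $\{\frac12\le|\xi|\le2\}$. We give it the inner product norm
\[
\|\Psi\|^2:=\int|\Psi(t)|^2(1+|t|)^{-6}\,dt.
\]
The translation $S_r\Psi(t):=\Psi(t+r)$ has norm at most $(1+|r|)^3$. A Fourier multiplier which is smooth on $\{\frac13\le|\xi|\le3\}$ acts on $\mathcal H$ by convolution with a Schwartz function, and is thus bounded. Using the multipliers $1$, $(e^{2\pi ir\xi}-1)/r$ and $r/(e^{2\pi ir\xi}-1)$, we get
\begin{equation}\label{eq:bernstein}
|\Psi(0)|\ll\|\Psi\|,\qquad\|S_r\Psi-\Psi\|\asymp|r|\,\|\Psi\|\quad\text{for }|r|\le\tfrac14,
\end{equation}
with absolute constants.

The functions $\Phi_\omega(t):=F(z_\omega h(t))$ lie in the unit ball of $\mathcal H$. For a block $I$, let $\Psi_I$ be the average of $\Phi_\omega$ over $\omega\in I$. Put $\rho:=N^{-\eps/2}$ and let $\zeta\in(0,1)$ be a small constant depending on $L$. A block $I$ of level $j\ge1$ is called \textit{stable} if $\|\Psi_I\|\ge\rho$ and
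\[
\|\Psi_{I'}\|\le(1+\zeta)^d\|\Psi_I\|\quad\text{for all blocks $I'\subset I$ of level $j-d$, $1\le d\le j$.}
\]
Otherwise it is \textit{unstable}. For $\omega\in I$, let $b_I(\omega)$ be the number of unstable blocks of positive level which contain $\omega$ and are contained in $I$. Choose $q\ge1$ with $(1+\zeta)^q\ge2L$. The next claim says that a bias produces stable blocks.

\begin{claim}\label{claim:tree}
For every block $I\subset\Omega$, we have $\displaystyle\frac1{|I|}\sum_{\omega\in I}2^{-b_I(\omega)}\ge\|\Psi_I\|^q-\rho^q$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:tree}]
We use induction on the level. The claim is trivial at level $0$, and also if $\|\Psi_I\|<\rho$. If $I$ is stable, it follows by convexity from the claim for the $L$ blocks one level below. In the remaining case, some block $I'\subset I$ lying $d\ge1$ levels below has $\|\Psi_{I'}\|>(1+\zeta)^d\|\Psi_I\|$. On $I'$ we have $b_I\le b_{I'}+d$. So the left side is at least
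\[
(2L)^{-d}\big(\|\Psi_{I'}\|^q-\rho^q\big)\ge\|\Psi_I\|^q-\rho^q.\qedhere
\]
\end{proof}

We call $j\in\{1,\dots,J-1\}$ \textit{good} for $\omega=(y,n)$ if $j\ge4$, the block of level $j+1$ containing $\omega$ is stable, and the digit of $n$ at $L^j$ in base $L$ is not $L-1$. Otherwise $j$ is \textit{bad}. No sliding can occur at a good scale.

\begin{claim}\label{claim:rigid}
Let $\zeta$ be sufficiently small. Let $\omega,\omega'$ lie in one cell, let $j$ be good for both, and let $p=p_{\omega'}-p_\omega$. If $|p|_{L^{j-1}}\le1$, then $|p|_{L^j}\le1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:rigid}]
The constants in this proof do not depend on $\zeta$. Put $K:=L^j$, so that $|p|_K\le L^3$. Let $I$ be the block of level $j+1$ containing $\omega$, and let $\Psi:=\Psi_I$. Define $\Psi'$ in the same way for $\omega'$. By symmetry we may assume $\|\Psi'\|\le\|\Psi\|$.

The $L^d$ blocks $I'\subset I$ lying $d$ levels below $I$ satisfy
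\[
L^{-d}\sum_{I'}\|\Psi_{I'}-\Psi\|^2=L^{-d}\sum_{I'}\|\Psi_{I'}\|^2-\|\Psi\|^2\le4^d\zeta\|\Psi\|^2
\]
by stability. So each of them has $\|\Psi_{I'}-\Psi\|\le(2\sqrt L)^d\zeta^{1/2}\|\Psi\|$. Let $W\subset[0,K)$ be an interval of integers. By the digit condition $\omega+W\subset I$, and this set is a disjoint union of blocks, at most $2L$ of each level. Summing over $d$ gives
\begin{equation}\label{eq:straight}
\Big\|\sum_{k\in W}(\Phi_{\omega+k}-\Psi)\Big\|\ll\zeta^{1/2}K\|\Psi\|.
\end{equation}
The same bound holds for the sum of $\Phi_{\omega'+k}-\Psi'$.

Right multiplication by $h(t)$ distorts distances by $O(1+t^2)$. As $F$ is Lipschitz, Claim \ref{claim:cells}(a) gives
\begin{equation}\label{eq:slide}
\|\Phi_{\omega'+k}-S_{p(k)}\Phi_{\omega+k}\|\ll N^{-\eps}\le\rho\|\Psi\|\qquad(0\le k<K).
\end{equation}
Furthermore $|p(k+1)-p(k)|\le6L^3/K\le\frac18$ in this range, so $\|S_{p(k+1)}-S_{p(k)}\|\ll1/K$ by \eqref{eq:bernstein}. Partial summation then shows that \eqref{eq:straight} also bounds the sum of $S_{p(k)}(\Phi_{\omega+k}-\Psi)$ over $W$.

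Given an integer $k_0\in[0,K)$, we average \eqref{eq:slide} over an interval $W\ni k_0$ with $\lceil\zeta^{1/4}K\rceil$ elements. On it $p(k)=p(k_0)+O(\zeta^{1/4})$, and we obtain
\[
\|\Psi'-S_{p(k_0)}\Psi\|\ll(\zeta^{1/4}+\rho)\|\Psi\|.
\]
Comparison with $k_0=0$ yields the same bound for $\|S_{p(k_0)}\Psi-\Psi\|$. By \eqref{eq:bernstein}, $|p(k_0)|\le\frac14$ thus implies $|p(k_0)|\ll\zeta^{1/4}+\rho$. Since $p$ starts at $0$ and moves in steps of at most $\frac18$, induction gives this bound for all $k_0<K$. Interpolating at four well-spaced integers, we find $|p|_K\ll\zeta^{1/4}+\rho$, which proves the claim.
\end{proof}

We can now prove \eqref{eq:goal}. To each $\omega\in\Omega$ with at most $3\eps J$ bad scales we assign the following data:
\begin{itemize}
\item its cell;
\item its set of bad scales;
\item for each bad $j$ and each $i\in\{1,2,3\}$, the residue of $\lfloor L^{ij}(p_\omega)_i\rfloor$ modulo $3L^3$.
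\end{itemize}
There are $O(\sigma^3N^{11\eps}\cdot2^J\cdot L^{30\eps J})=O(\sigma^3N^{42\eps})$ possibilities.

Suppose that $\omega$ and $\omega'$ have the same data, and let $p=p_{\omega'}-p_\omega$. We show by induction that $|p|_{L^j}\le1$ for all $j<J$. This holds for $j=0$, and at a good $j$ the step is Claim \ref{claim:rigid}. At a bad $j$ we know $|p|_{L^j}\le L^3$. The integer parts in the data therefore differ by at most $L^3+1$ and must be equal, which gives $|p|_{L^j}\le1$. By Claim \ref{claim:cells}(b), the number of $\omega$ with at most $3\eps J$ bad scales is thus
\[
O(\sigma^3T^3N^{51\eps})=O(s^3N^{51\eps})=O(|\Omega|N^{-9\eps}).
\]

The proportion of $\omega$ for which more than $\eps J$ of the last $J$ digits of $n$ equal $L-1$ is at most $2^JL^{-\eps J}\le2^{-J}$. Every $\omega$ outside these two sets has $b_I(\omega)\ge\eps J$, where $I$ is its block of level $J$. By Claim \ref{claim:tree}, the average of $\|\Psi_I\|^q$ over the blocks of level $J$ in $\Omega$ is
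\[
\ll\rho^q+2^{-\eps J}+2^{-J}+N^{-9\eps}.
\]
As $J\asymp\log N$, this is bounded by a negative power of $N$. Now $\Psi_I(0)$ is the average of $F(z_\omega)$ over $I$, so \eqref{eq:goal} follows from \eqref{eq:bernstein} and H\"older's inequality. It remains to supply the proof of Claim \ref{claim:cells}.

\begin{proof}[Proof of Claim \ref{claim:cells}]
For $\omega=(y,n)$ put $b_n:=\frac{c-1}{2n}$ and
\[
Z_\omega:=yh(n^c)\,a(cn^{c-1})\,h^-(-b_n).
\]
With $\tau(r):=((1+r)^c-1)/c$, we have
\begin{equation}\label{eq:frame}
z_{\omega+k}=Z_\omega\,h^-(b_n)\,h\big(n\tau(k/n)\big)\,a\big(T/(cn^{c-1})\big).
\end{equation}
The number $b_n$ is chosen to remove the quadratic Taylor term. Indeed, $\chi_n(k):=h^-(b_n)\cdot n\tau(k/n)$ equals $n\chi(k/n)$, where
\[
\chi(r)=\frac{\tau(r)}{1+\frac{c-1}2\tau(r)}=r-c'r^3+O(r^4),\qquad c':=\frac{c^2-1}{12}\ne0.
\]
We have $\partial_n\chi_n(k)=\chi(r)-r\chi'(r)=2c'r^3+O(r^4)$ at $r=k/n$. So for $0\le k\le N^{1-\eps}$ and $n,n'\in[N,2N]$,
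\begin{equation}\label{eq:cubic}
\begin{aligned}
\chi_n(k)&=k\,(1+O(N^{-\eps})),\\
\chi_{n'}(k)-\chi_n(k)&=-c'k^3(n'^{-2}-n^{-2})(1+O(N^{-\eps})).
\end{aligned}
\end{equation}

Let $\delta_0:=N^{-2\eps}/\sigma$. Cover the points $Z_\omega$ by sets $Z\cB(\delta_0,N^{-\eps})$ as in Observation \ref{obs:cover}, and assign each $\omega$ to one set containing $Z_\omega$. A cell consists of all $\omega$ with a given set and a given value of $\lfloor n/L^J\rfloor$. There are $O(\sigma^3N^{10\eps}\log N)$ cells. On each cell $cn^{c-1}/T=\sigma_*(1+O(N^{-\eps}))$ for some $\sigma_*\asymp\sigma$, and we can write
\[
Z_\omega=Z\,\big(h^-(\beta_2)a(e^{\beta_1})h(\beta_0),\ 1+O(N^{-\eps})\big),\qquad\beta_i=\beta_i(\omega)\ll\delta_0.
\]
We define
\[
p_\omega(k):=\sigma_*\big(\beta_1k-\beta_2k^2-c'n^{-2}k^3\big).
\]
Its coefficients tend to $0$ because $c<3$.

Let $\omega'=(y',n')$ lie in the same cell and put $\Delta_i:=\beta_i(\omega')-\beta_i(\omega)$. Then $Z_{\omega'}=Z_\omega(g_1,g_2)$ with $g_2=1+O(N^{-\eps})$. Multiplying out $g_1=\mat ABCD$ gives
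\begin{equation}\label{eq:entries}
\begin{aligned}
A&=e^{\Delta_1/2}+O(\delta_0|\Delta_2|),&\quad B&=\Delta_0+O(|\Delta_1|+|\Delta_2|),\\
C&=\Delta_2(1+O(\delta_0)),&D&=e^{-\Delta_1/2}+O(\delta_0|\Delta_2|).
\end{aligned}
\end{equation}

In (a) we have $C\ll N^{-2\eps}$ and $CK^2\ll1$, hence $CK\ll N^{-\eps}$. We insert \eqref{eq:mobius} into \eqref{eq:frame}, once for $h^-(b_n)$ and once for $g_1h^-(b_{n'})$. This shows that $z_{\omega+k}$ and $z_{\omega'+k}$ lie within $O(N^{-\eps})$ of
\[
Z_\omega h(\chi_n(k))a(1/\sigma_*)\quad\text{and}\quad Z_\omega h(g_1\cdot\chi_{n'}(k))a(1/\sigma_*)
\]
respectively. The second point arises from the first by flowing along $h$ for the time $\sigma_*(g_1\cdot\chi_{n'}(k)-\chi_n(k))$. By \eqref{eq:cubic}, \eqref{eq:entries} and the identity
\[
g_1\cdot t-t=\frac{B+(A-D)t-Ct^2}{Ct+D},
\]
this time equals $p(k)+O(N^{-\eps})$, since each of the three terms of $p(k)$ is bounded. This proves (a).

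In (b) we have $L^{J-1}\gg N^{1-\eps}$. The cubic coefficient confines $n$ to $O(N^{3\eps})$ values, and each $\beta_i$ is confined to an interval of length $O(N^{i\eps}/(\sigma N^i))$. So the subset splits into $O(T^3N^{9\eps})$ classes, within each of which $n=n'$ and $|\Delta_i|\le N^{-\eps}/(sN^i)$. For two elements of one class, \eqref{eq:entries} gives
\[
a(N)^{-1}g_1a(N)=1+O(N^{-c-\eps}).
\]
Moreover $Z_\omega a(N)=ya(N^c)\tilde g$, where $\tilde g\in G_1$ is bounded and depends only on $n$. So $y$ and $y'$ are $N^c$-close, which forces $\omega=\omega'$.
\end{proof}

\section{Proof of Proposition \ref{prop:sep}}

Write $xa_1(H)a_2(M^c)=\Gamma g$ with $g=(g_1,g_2)$ bounded, and put
\[
R:=M^{c/2},\qquad\Lambda:=R/H,\qquad r_m:=(m/M)^c,\qquad g(r):=g\,h_2(r)a_2(R^{-2}).
\]
Then $y_ma_1(H)=\Gamma g(r_m)$. We call $m'\ne m$ a \textit{neighbour} of $m$ if $m'\le M$ and $y_{m'}$ is $H$-close to $y_m$. We discard all $m\le M^{3/4}$.

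If $X$ is not compact, then $R=M$ and $\Lambda\asymp N^{\theta-2}$. In that case we write $\lesssim$ for an inequality up to a factor $O(\Lambda^{O(1)})$ with an absolute exponent. We choose $\theta_0$ so close to $2$ that all such factors below are at most $M^{1/100}$. For $w\in\cO^2$ with $w^{(2)}g_2=(p,q)$, we note that
\begin{equation}\label{eq:vector}
w^{(2)}g_2h(r)a(R^{-2})=\big(p/M,\ (q+pr)M\big).
\end{equation}

\begin{proof}[Proof of (i)]
We first dispose of points deep in a cusp. Suppose that $X$ is not compact, that $|wg(r_m)|<\Lambda^{-2}$, and that $m$ has a neighbour $m'$. Then $g(r_{m'})=\gamma g(r_m)e$ with $\gamma\in\Gamma$ and $e\in\cB(H^{-1},1)$. The vector $w':=w\gamma^{-1}$ satisfies $w'g(r_{m'})=wg(r_m)e$. Comparing the two places separately, we get
\[
|(w'-w)g|\ll H^{-1}R\,|wg(r_m)|\le\Lambda^{-1}.
\]
As $\ell(\Gamma g)\gg1$, this forces $w'=w$. By convexity, $|wg(r)|\ll\Lambda^{-2}$ for all $r$ between $r_m$ and $r_{m'}$. This includes one of the two gaps adjacent to $r_m$, whose lengths are at least $m/M^2$. By Lemma \ref{lem:nondiv}, which applies because $\max_{0\le r\le1}|wg(r)|\gg R$ for all $w$, such gaps have total length $O(\Lambda^{-2})$. So only $O(M/\Lambda)$ indices $m$ are of this kind.

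We may therefore assume that $g(r_m)=\gamma b$ with $\gamma\in\Gamma$ and $\|b\|\ll D_0$. Here $D_0=1$ if $X$ is compact and $D_0=\Lambda$ otherwise. Thus $\|\gamma^{(1)}\|\ll D_0$ and $\|\gamma^{(2)}\|\ll D_0R$. Since $g(r_m)^{-1}g(r_{m'})=h_2(m'^c-m^c)$ and $m>M^{3/4}$, no other index has such a decomposition with the same $\gamma$.

For a neighbour $m'$ we have $g(r_{m'})=\gamma'be$ with $\gamma'\in\Gamma$ and $e\in\cB(H^{-1},1)$. The difference $\xi:=\gamma'-\gamma\in\mathcal R$ is non-zero and satisfies
\[
\|\xi^{(1)}\|\ll D_0/H,\qquad\|\xi^{(2)}\|\ll D_0R.
\]
It is bounded at the remaining real places, where the norm form is definite. By Observation \ref{obs:count}, there are $O(D_0^8\Lambda^4)$ possible $\xi$. If $m$ has two neighbours, we obtain two distinct differences $\xi,\xi'$. Let
\[
\langle\alpha,\alpha'\rangle:=\nr(\alpha+\alpha')-\nr(\alpha)-\nr(\alpha').
\]
Since $\gamma$, $\gamma+\xi$ and $\gamma+\xi'$ have norm $1$,
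\begin{equation}\label{eq:conic}
\nr(\gamma)=1,\qquad\langle\gamma,\xi\rangle=-\nr(\xi),\qquad\langle\gamma,\xi'\rangle=-\nr(\xi').
\end{equation}

\begin{claim}\label{claim:conic}
A given pair $(\xi,\xi')$ arises from at most $N^{o(1)}$ indices $m$ if $X$ is compact, and from $\lesssim M^{1/2}$ indices otherwise.
\end{claim}

Granting the claim, the number of $m$ with two neighbours is at most $\Lambda^8N^{o(1)}=N^{4c\theta-8c+o(1)}$ in the compact case. This is $o(M)$ because $\theta<\frac{8c}{4c-1}$. In the non-compact case the number is $\lesssim M^{1/2}$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:conic}]
If $\xi$ and $\xi'$ are proportional over $\K$, the polynomial $\nr(\gamma+t\xi)-1$ has three roots, so $\nr(\xi)=0$. In a division algebra the norm form is anisotropic. Hence for compact $X$, the span $W$ of $\xi$ and $\xi'$ is a non-degenerate plane.

For non-compact $X$, call an element of $\cO$, or a matrix over $\cO$, \textit{small} if it is $\lesssim1$ at both places. A non-zero small element is also $\gtrsim1$ at both places. Take a unit $\epsilon$ with $|\epsilon^{(1)}|\asymp H$. Then $\xi_0:=\epsilon\xi$ and $\xi_0':=\epsilon\xi'$ are small. By \eqref{eq:conic}, the numbers
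\begin{equation}\label{eq:pairing}
\langle\gamma,\xi_0\rangle=-\epsilon^{-1}\nr(\xi_0),\qquad\langle\gamma,\xi_0'\rangle=-\epsilon^{-1}\nr(\xi_0')
\end{equation}
are determined by the pair and are $\lesssim H^{-1}$ at the first place.

\textit{Case 1: $W$ is a non-degenerate plane.} The orthogonal projection $\gamma_0$ of $\gamma$ to $W$ is determined by \eqref{eq:conic}, and $\gamma-\gamma_0\in W^\perp$ has norm $1-\nr(\gamma_0)$. For non-compact $X$ this is not zero, as \eqref{eq:pairing} gives $\|\gamma_0^{(1)}\|\lesssim H^{-1}$. For compact $X$, its vanishing forces $\gamma=\gamma_0$. So assume that it is not zero.

Pair $\gamma$ with an orthogonal basis of $W^\perp$ consisting of elements of $\mathcal R$ of size $N^{O(1)}$. Clearing denominators leads to an equation $AX_1^2+BX_2^2=E$ with $ABE\ne0$. All five quantities lie in $\cO$ and have size $N^{O(1)}$ at all places, and $(X_1,X_2)$ determines $\gamma$. A solution is in turn determined by $AX_1+\sqrt{-AB}X_2$, which divides $AE$ in a field of bounded degree. The divisor bound leaves $N^{o(1)}$ choices for the ideal it generates. Such a field has $(\log N)^{O(1)}$ units of size $N^{O(1)}$. So there are $N^{o(1)}$ choices of $\gamma$, and hence of $m$.

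\textit{Case 2: $W$ is degenerate.} Then $X$ is not compact. The radical of $W$ contains a non-zero element $\xi_1$ which is a combination of $\xi_0$ and $\xi_0'$ with small coefficients. It has rank one. So there are small matrices $P,Q$ with $\Delta:=\det(PQ)\ne0$ and $P\xi_1Q=\mat0\mu00$, where $\mu\ne0$. Being orthogonal to this matrix, $P\xi_0Q$ and $P\xi_0'Q$ are upper triangular. Write $P\gamma Q=\mat ABCD$. These entries are $\lesssim1$ at the first place and $\lesssim M$ at the second. The entry $C=-\Delta\langle\gamma,\xi_1\rangle/\mu$ is determined by the pair, and $|C^{(1)}|\lesssim H^{-1}$.

Suppose $C=0$. Then $AD=\Delta$, so $|D^{(1)}|\gtrsim1$. As $D$ divides $\Delta$, it follows that $|D^{(2)}|\lesssim1$. The second row $w$ of $P$ satisfies $w\gamma=(0,D)Q^{-1}$, so the vector \eqref{eq:vector} is $\lesssim1$ at $r=r_m$. Since $\|(p,q)\|\gtrsim1$, this confines $r_m$ to an interval of length $\lesssim M^{-1}$. There are $\lesssim M^{1/2}$ such $m$.

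Suppose $C\ne0$. By \eqref{eq:pairing}, one of $\xi_0,\xi_0'$ has non-zero norm, say $P\xi_0Q=\mat{\alpha_1}{\alpha_2}0{\alpha_3}$ with $\alpha_1\alpha_3\ne0$. Then
\[
E:=\alpha_3A+\alpha_1D=\alpha_2C+\Delta\langle\gamma,\xi_0\rangle
\]
is determined by the pair, and $|E^{(1)}|\lesssim H^{-1}$. Consequently
\[
\alpha_3A^2+\alpha_1\Delta=AE-\alpha_1BC
\]
is $\lesssim H^{-1}$ at the first place. This confines $A^{(1)}$ to two intervals of length $\lesssim H^{-1/2}$. Observation \ref{obs:count}, applied to differences, leaves $\lesssim M^{1/2}$ choices for $A$. Each of them determines $D$, then $B$, and so $\gamma$ and $m$.
\end{proof}

The last step uses a divided difference, as is customary when counting rational points near a curve (see \cite{huxley}).

\begin{proof}[Proof of (ii)]
Only non-compact $X$ needs an argument. If $m$ violates (ii), there is a vector $w_m$ with $|w_mg(r_m)|\lesssim M^{-1/2}$. Multiplying by a unit, we arrange $\|w_m^{(1)}\|\asymp1$. By \eqref{eq:vector}, the vector $(p,q)=w_m^{(2)}g_2$ satisfies
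\[
|p|\lesssim M^{1/2},\qquad|q+pr_m|\lesssim M^{-3/2}.
\]
Since $\ell(\Gamma g)\gg1$, we have $\|w_m^{(2)}\|\asymp|p|\gg1$. Hence a vector serves at most one index $m>M^{3/4}$. By Observation \ref{obs:count}, we may assume $|p|\ge M^{1/2}/\Lambda$ after discarding $O(M/\Lambda^2)$ indices.

Write $(1,-t^2)g_2^{-1}=(Ct^2+D,\,At^2+B)$, so that $A,B,C,D$ are bounded and $AD-BC=\pm1$. The function $\phi(t):=\frac{At^2+B}{Ct^2+D}$ satisfies
\[
\phi''(t)=\pm\frac{2(D-3Ct^2)}{(Ct^2+D)^3}.
\]
Put $K:=M^{1/20}$ and cut $[0,M]$ into windows of length $K^2$. Discard the windows containing a point $tM$ with $\min(|Ct^2+D|,|D-3Ct^2|)<\Lambda^{-1}$. They contain $o(M)$ indices. On the other windows we have $1\lesssim|\phi''|\lesssim1$, and the coordinates of $w_m=(v_m,v_m')$ satisfy
\[
(v_m'/v_m)^{(2)}=\phi(m/M)+O(\Lambda^{O(1)}M^{-2}).
\]

Suppose that such a window contains more than $3K$ of the violating indices still under consideration. Choose three of them, $m_1<m_2<m_3$, with gaps at least $K$, and put
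\[
S:=(m_3-m_2)\frac{v_{m_1}'}{v_{m_1}}-(m_3-m_1)\frac{v_{m_2}'}{v_{m_2}}+(m_2-m_1)\frac{v_{m_3}'}{v_{m_3}}\in\K.
\]
By the mean value theorem for divided differences, there is a point $tM$ in the window with
\[
S^{(2)}=\frac{\phi''(t)}{2M^2}\prod_{i<j}(m_j-m_i)+O(\Lambda^{O(1)}K^2M^{-2}).
\]
The product lies between $K^3$ and $K^6$, so $0<|S^{(2)}|\lesssim K^6M^{-2}$. Thus $Sv_{m_1}v_{m_2}v_{m_3}$ is a non-zero element of $\cO$. It is $O(K^2)$ at the first place and $\lesssim K^6M^{-1/2}$ at the second. Its norm is therefore $\lesssim M^{-1/10}$, which is impossible. So the remaining windows contain $O(M/K)$ violating indices in total. This proves Proposition \ref{prop:sep}, and with it Theorems \ref{thm:dense} and \ref{thm:equi}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{andritsch} K. Andritsch, \textit{Density of almost squares of horospherical orbits in non-uniform quotients of $SL_2(\R)\times SL_2(\R)$}, arXiv:2609.24752 (2026).
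\bibitem{borel} A. Borel, \textit{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
\bibitem{dani} S. G. Dani, \textit{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985).
\bibitem{efw} A. Eskin, D. Fisher and K. Whyte, \textit{Coarse differentiation of quasi-isometries I}, Ann. of Math. 176 (2012).
\bibitem{fft} L. Flaminio, G. Forni and J. Tanis, \textit{Effective equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. 26 (2016).
\bibitem{huxley} M. N. Huxley, \textit{The rational points close to a curve}, Ann. Scuola Norm. Sup. Pisa 21 (1994).
\bibitem{kr} A. Kanigowski and M. Radziwi{\l}{\l}, \textit{Density of orbits of horocycle flows at sub-quadratic polynomial times}, arXiv:2510.21964 (2025).
\bibitem{km96} D. Kleinbock and G. A. Margulis, \textit{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. 171 (1996).
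\bibitem{km98} D. Kleinbock and G. A. Margulis, \textit{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
\bibitem{margulis} G. A. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{ratner} M. Ratner, \textit{Horocycle flows, joinings and rigidity of products}, Ann. of Math. 118 (1983).
\bibitem{su} P. Sarnak and A. Ubis, \textit{The horocycle flow at prime times}, J. Math. Pures Appl. 103 (2015).
\bibitem{streck} L. Streck, \textit{On equidistribution of polynomial sequences in quotients of $PSL_2(\R)$}, arXiv preprint (2023).
\bibitem{venkatesh} A. Venkatesh, \textit{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010).
\end{thebibliography}

\end{document}
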